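\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\eps}{\varepsilon}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[Pencils and real multi-nodal surfaces]{Pull-backs of pencils and enumeration of real multi-nodal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Markwig, Markwig, Shaw and Shustin proved by tropical methods that a suitable configuration of $\binom{d+3}{3}-\delta-1$ real points in $\PP^3$ lies on at least $(\frac32d^3)^\delta/\delta!+O(d^{3\delta-1})$ real surfaces of degree $d$ with $\delta$ real nodes. We give a short proof whose only tools are the implicit function theorem, Bertini's theorem and a dimension count. It improves the constant $\frac32$ to $4$, which is the constant of the complex count and hence optimal.

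The same argument gives the optimal constants for $\PP^1\times\PP^2$ and $\PP^1\times\PP^1\times\PP^1$.
\end{abstract}
\maketitle

\section{Introduction}

Fix $\delta\ge1$ and let $d$ be large. Surfaces of degree $d$ in $\PP^3$ whose singular locus consists of $\delta$ nodes depend on $n=\binom{d+3}{3}-1-\delta$ parameters. The number of complex ones through $n$ general points is
\begin{equation}\label{eq-complex}
N_{\delta,\C}^{\PP^3}(d)=\frac{(4(d-1)^3)^\delta}{\delta!}+O(d^{3\delta-3}),
\end{equation}
see \cite[Section 1]{MMSS}. For a configuration $\bw$ of $n$ real points, let $N_{\delta,\R}^{\PP^3}(d,\bw)$ count the real surfaces of degree $d$ through $\bw$ whose singular locus in $\C\PP^3$ consists of $\delta$ real nodes. This number varies with $\bw$, and one asks:
\begin{enumerate}
\item[(R)] How close to \eqref{eq-complex} can $N_{\delta,\R}^{\PP^3}(d,\bw)$ come for $\bw$ in general position?
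\end{enumerate}

For $\delta=1$, Markwig, Markwig and Shustin \cite{MMS} obtained the lower bound $\frac32d^3+O(d^2)$ from a lattice path algorithm. The main theorem of Markwig, Markwig, Shaw and Shustin \cite[Theorem 1.1]{MMSS} provides, for every $\delta$ and all $d\gg\delta$, a configuration with
\begin{equation}\label{eq-old}
N_{\delta,\R}^{\PP^3}(d,\bw)\ge\frac1{\delta!}\left(\frac32d^3\right)^\delta+O(d^{3\delta-1}).
\end{equation}
Their proof encodes tropical surfaces by floor plans and counts real lifts, case by case, with the patchworking lemmas of \cite{MMS}. Sinichkin \cite{Si} carried the tropical approach over to hypersurfaces of any dimension, and Brandt and Geiger \cite{BG} studied tropical surfaces with nearby nodes, which floor plans omit. Elementary constructions were known for $\delta=1$. In \cite[Section 2]{MMSS} one finds Kharlamov's pencil of plane curves with all singular members real, and a pencil of surfaces with $2(d-1)^3$ real singular members. Both \cite{MMSS} and \cite{Si} note that these constructions are confined to one node.

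Our approach is to pass from one node to $\delta$ nodes by a substitution. Take a rational function $\psi$ of degree $k$ with $N$ real nondegenerate critical points, and a polynomial map $T:\R^3\to\R^3$ of degree $m$ with $m^3$ simple zeros. For small $\eps$, the function $\psi(T/\eps)$ has a tiny cluster of $N$ critical points at each zero of $T$. A polynomial $H$ with bounded coefficients is almost constant on each cluster. So we may choose $\delta$ clusters and one critical point in each, and let $H$ interpolate the $\delta$ critical values. After a small correction, the surface $\psi(T/\eps)=H$ has $\delta$ real nodes. There are $\binom{m^3}{\delta}N^\delta$ choices, and all these surfaces contain the base curve of the pencil $\psi(T/\eps)=\mathrm{const}$. We put most of the points $\bw$ on this curve. An explicit $\psi$ with $N=4(k-1)^3$ then yields:

\begin{theorem}\label{thm-main}
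Let $\delta\ge1$. For all $d\gg\delta$ there is a nonempty open set of configurations $\bw$ of $n$ real points in $\PP^3$ for which
$$N_{\delta,\R}^{\PP^3}(d,\bw)\ge\frac{(4d^3)^\delta}{\delta!}+O(d^{3\delta-3/4}).$$
In particular, \eqref{eq-old} holds.
\end{theorem}

An open set contains configurations in general position. Comparing with \eqref{eq-complex}, we see that the proportion of real solutions can be made to tend to $1$ as $d\to\infty$. Theorem \ref{thm-products} is the corresponding statement for $\PP^1\times\PP^2$ and $\PP^1\times\PP^1\times\PP^1$. The proofs use no result of the papers above, and we make no claims about floor plans or tropical configurations.

Several ingredients have a history. Our pencil has four clusters of critical points and is modelled on \cite[Lemmas 2.1 and 2.2]{MMSS}, which use three and two clusters. Sums of polynomials in separate variables, as in Chmutov's surfaces, and pull-backs by coverings, as in the work of B.~Segre, are classical ways to produce many nodes on a single surface; see the survey in \cite{La}. For products of projective spaces we also use the rescaling that underlies Viro's patchworking \cite{Vi}.

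The paper is arranged as follows. Section \ref{sec-uni} constructs the pencil, and Section \ref{sec-prelim} collects three standard facts on point conditions. The substitution is carried out in Section \ref{sec-multi}. In Section \ref{sec-asympt} we deduce the asymptotic bounds.

\section{Real uninodal surfaces: a special pencil}\label{sec-uni}

Let $V_k$ be the space of real polynomials of degree at most $k$ on $\R^3$. A \emph{transversal zero} of two polynomials is a common zero in $\R^3$ at which their differentials are linearly independent.

\begin{definition}\label{def-pencil}
An \emph{$N$-pencil of degree $k$} is a pair $f,g\in V_k$ with a transversal zero such that $\psi=f/g$ has at least $N$ nondegenerate critical points in $\R^3\setminus\{g=0\}$.
\end{definition}

By the implicit function theorem, transversal zeros and nondegenerate critical points survive small perturbations.

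\begin{lemma}\label{l-pencil}
For every $k\ge2$ there is a $4(k-1)^3$-pencil of degree $k$.
\end{lemma}

\begin{proof}
Let $p(s)=s(s-1)\cdots(s-k+1)$. Its derivative has $k-1$ simple real roots. Take distinct real numbers $a_0,\dots,a_3$ and nonzero real numbers $b_0,\dots,b_3$. On the affine space $A=\{u\in\R^4: u_0+\dots+u_3=R\}\cong\R^3$, where $R\gg0$, put
$$f=\sum_{j=0}^3a_jb_j\,p(u_j),\qquad g=\sum_{j=0}^3b_j\,p(u_j).$$
Fix $i$ and use the $u_j$ with $j\ne i$ as coordinates on $A$. As $R\to\infty$, the polynomial $g/(b_ip(R))$ tends to $1$ coefficientwise. Hence
$$b_i\,p(R)\left(\frac fg-a_i\right)\longrightarrow\sum_{j\ne i}(a_j-a_i)b_j\,p(u_j),$$
with all derivatives, uniformly on compact sets. The limit has $(k-1)^3$ nondegenerate critical points, given by $p'(u_j)=0$ for $j\ne i$. So $f/g$ has $(k-1)^3$ nondegenerate critical points at bounded distance from the point $Re_i\in A$ on the $i$th axis. For large $R$ these four groups of points are disjoint.

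Now choose $a=(0,1,2,3)$ and $b=(1,-3,3,-1)$, so that $\sum b_j=\sum a_jb_j=0$. Then $f$ and $g$ vanish at $(R/4,\dots,R/4)$. Their gradients there are $p'(R/4)(a_jb_j)_j$ and $p'(R/4)(b_j)_j$, which are independent and parallel to $A$. This is a transversal zero.
\end{proof}

\section{Preliminaries on point conditions}\label{sec-prelim}

A nonzero element of $V_d$ defines a surface of degree $d$ in $\PP^3$ by homogenization. Note that $\dim V_d=n+\delta+1$. A \emph{node} of $P\in V_d$ is a nondegenerate critical point with critical value $0$.

\begin{definition}
Let $L\subset V_d$ be a linear subspace of dimension $\delta+1$. A \emph{regular solution} in $L$ consists of a nonzero $P\in L$, taken up to a scalar, and a set $Z\subset\R^3$ of $\delta$ nodes of $P$, such that every element of $L$ vanishing on $Z$ is proportional to $P$.
\end{definition}

\begin{lemma}\label{l-stable}
If $L$ contains at least $M$ regular solutions, then so does every subspace of dimension $\delta+1$ sufficiently close to $L$.
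\end{lemma}

\begin{proof}
Given a regular solution $(P,Z)$, choose a basis $P,P_1,\dots,P_\delta$ of $L$ and put $Q=P+\sum c_jP_j$. Consider the $4\delta$ equations $Q(z_i)=0$, $\nabla Q(z_i)=0$ in the unknowns $c\in\R^\delta$ and $z_1,\dots,z_\delta\in\R^3$. At the given solution the Jacobian is block triangular. Its diagonal blocks are the matrix $(P_j(z_i))$ and the Hessians of $P$ at the $z_i$, and all are invertible. Apply the implicit function theorem with the basis as a parameter.
\end{proof}

\begin{lemma}\label{l-points}
Let $d\ge2\delta+1$. Suppose that the space $L$ of all polynomials in $V_d$ vanishing on some set $W\subset\R^3$ has dimension $\delta+1$ and contains at least $M$ regular solutions. Then $N_{\delta,\R}^{\PP^3}(d,\bw)\ge M$ on a nonempty open set of configurations $\bw$.
\end{lemma}

\begin{proof}
Since $L$ has codimension $n$, it is cut out by $n$ points of $W$. By Lemma \ref{l-stable}, every nearby configuration $\bw$ cuts out a space with $M$ regular solutions. It suffices to show that no surface through a generic $\bw$ has more than $\delta$ singular points. For then the $M$ solutions are distinct surfaces, each with $\delta$ real nodes and no other singularity.

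Being singular at $\delta+1$ given points of $\C\PP^3$ imposes $4(\delta+1)$ independent conditions. Indeed, single out one point $z$, and for each of the others take a linear form vanishing there but not at $z$. Multiplying the squares of these forms by a form of degree $d-2\delta\ge1$, we get any $1$-jet at $z$ and zero $1$-jets at the other points. So the surfaces with more than $\delta$ singular points form a family of dimension at most $(n+\delta)-4(\delta+1)+3(\delta+1)=n-1$. The configurations lying on such a surface form a constructible set of dimension at most $(n-1)+2n<3n$. The real points of its Zariski closure are nowhere dense.
\end{proof}

The last fact is a case of Max Noether's theorem. We use Bertini's theorem in the following form: a generic hyperplane meets a smooth irreducible complex projective variety of dimension at least $2$ transversally, in an irreducible variety \cite[II.8.18, III.7.9.1]{Ha}.

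\begin{lemma}\label{l-noether}
Let $1\le e\le d$, and let $(F,G)\in V_d\times V_e$ be a generic pair that has a transversal zero. Then $P\in V_d$ vanishes at all common zeros of $F$ and $G$ in $\R^3$ if and only if $P=cF-GH$ with $c\in\R$ and $H\in V_{d-e}$.
\end{lemma}

\begin{proof}
By Bertini's theorem, $\Sigma=\{G=0\}\subset\C\PP^3$ is smooth and irreducible, and $F$ vanishes on $\Sigma$ to first order along an irreducible curve $C$. The transversal zero lies on a real arc of $C$. If $P$ vanishes on this arc, it vanishes on $C$. Then $P/F$ is a regular function on $\Sigma$, hence a constant $c$, and $G$ divides $P-cF$. Take real parts. The converse is clear.
\end{proof}

\section{Multi-nodal surfaces from a pencil}\label{sec-multi}

\begin{proposition}\label{prop-pullback}
Suppose that there is an $N$-pencil of degree $k$. Let $m^3\ge\delta$ and $d\ge\max\{km+\delta-1,\,2\delta+1\}$. Then, on a nonempty open set of configurations $\bw$,
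$$N_{\delta,\R}^{\PP^3}(d,\bw)\ge\binom{m^3}{\delta}N^\delta .$$
\end{proposition}

\begin{proof}
Let $f,g$ be the pencil and $\psi=f/g$. After perturbing $g$, we may assume that $\deg f\le\deg g$. Put
$$t(s)=(s-1)\cdots(s-m),\qquad T(x)=(t(x_1),t(x_2),t(x_3)).$$
The map $T$ vanishes on $\Gamma=\{1,\dots,m\}^3$. For each $\gamma\in\Gamma$ it has a local inverse $\xi_\gamma$ with $\xi_\gamma(0)=\gamma$. For small $\eps>0$ let
$$F_\eps=f(T/\eps),\qquad G_\eps=g(T/\eps).$$
These polynomials lie in $V_{km}$. In the local coordinate $u$ given by $x=\xi_\gamma(\eps u)$ they are just $f(u)$ and $g(u)$. In particular, they have a transversal zero.

\smallskip
\emph{Step 1: the linear system.} Let $l=d-km$. As $l\ge\delta-1$, any $\delta$ distinct points impose independent conditions on $V_l$. Hence a generic set $Y\subset\R^3$ of $\dim V_l-\delta$ points has the following properties.
\begin{enumerate}
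\item[(a)] For every $\delta$-element subset $\Gamma'\subset\Gamma$, evaluation on $Y\cup\Gamma'$ is an isomorphism $V_l\to\R^{Y\cup\Gamma'}$.
\item[(b)] For every $y\in Y$, the top-degree part of $g$ is nonzero at $T(y)$.
\end{enumerate}
Fix such a $Y$. By (b), $G_\eps$ has no zero on $Y$ for small $\eps$, and for $y\in Y$ the rational function $\eps\mapsto\psi(T(y)/\eps)$ is regular at $\eps=0$.

For $(F,G)\in V_d\times V_{km}$ define
$$L(F,G)=\{cF-GH:\ c\in\R,\ H\in V_l,\ cF-GH\text{ vanishes on }Y\}.$$
Suppose that $F,G$ have a transversal zero and that $G$ has no zero on $Y$. Then $G$ does not divide $F$, so the map $(c,H)\mapsto cF-GH$ is injective. The conditions $H(y)=cF(y)/G(y)$, $y\in Y$, are independent by (a). Thus, for such pairs, $L(F,G)$ has dimension $\delta+1$ and depends continuously on $(F,G)$.

\smallskip
\emph{Step 2: the solutions.} Choose distinct points $\gamma_1,\dots,\gamma_\delta\in\Gamma$. To each $\gamma_i$ assign one of the $N$ critical points of $\psi$, say $v_i$; repetitions are allowed. By (a), for $h\in\R^\delta$ there is a unique $H_{\eps,h}\in V_l$ with
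$$H_{\eps,h}(y)=\psi(T(y)/\eps)\quad(y\in Y),\qquad H_{\eps,h}(\gamma_i)=h_i\quad(1\le i\le\delta).$$
It depends smoothly on $(\eps,h)$, also at $\eps=0$. For $\eps>0$ the polynomial $P=F_\eps-G_\eps H_{\eps,h}$ lies in $L(F_\eps,G_\eps)$, and in the coordinate $u$ at $\gamma_i$ the quotient $P/G_\eps$ equals
$$\Phi_i(u)=\psi(u)-H_{\eps,h}\bigl(\xi_{\gamma_i}(\eps u)\bigr).$$
Consider the equations
\begin{equation}\label{eq-system}
\Phi_i(u_i)=0,\qquad\nabla\Phi_i(u_i)=0\qquad(1\le i\le\delta)
\end{equation}
in $h\in\R^\delta$ and $u_1,\dots,u_\delta\in\R^3$. At $\eps=0$ we have $\Phi_i=\psi-h_i$. So $u_i=v_i$, $h_i=\psi(v_i)$ is a solution, and the Jacobian there is block diagonal, with blocks $-\mathrm{Id}$ and the Hessians of $\psi$ at the $v_i$. By the implicit function theorem, \eqref{eq-system} has a nearby real solution for small $\eps>0$. The corresponding $P$ has nodes at the points $z_i=\xi_{\gamma_i}(\eps u_i)$.

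The pair $(P,\{z_1,\dots,z_\delta\})$ is a regular solution. Indeed, let $cF_\eps-G_\eps H\in L(F_\eps,G_\eps)$ vanish at all $z_i$. Subtracting $cP$ leaves $G_\eps H'$, where $H'\in V_l$ vanishes on $Y$ and at all $z_i$. Since $z_i\to\gamma_i$ as $\eps\to0$, property (a) forces $H'=0$ for small $\eps$.

The limits $z_i\to\gamma_i$ and $T(z_i)/\eps\to v_i$ recover our choices. So we can fix $\eps>0$ such that $L(F_\eps,G_\eps)$ contains at least $M=\binom{m^3}{\delta}N^\delta$ regular solutions.

\smallskip
\emph{Step 3: the points.} Take a generic pair $(F,G)\in V_d\times V_{km}$ close to $(F_\eps,G_\eps)$. It has a transversal zero, and $L(F,G)$ contains at least $M$ regular solutions by Step 1 and Lemma \ref{l-stable}. By Lemma \ref{l-noether}, $L(F,G)$ is the space of all polynomials in $V_d$ that vanish on
$$W=Y\cup\{x\in\R^3:F(x)=G(x)=0\}.$$
Now apply Lemma \ref{l-points}.
\end{proof}

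\section{Asymptotics and lower bounds}\label{sec-asympt}

\subsection{Surfaces in $\PP^3$}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take $m=\lfloor d^{1/4}\rfloor$ and $k=\lfloor(d-\delta+1)/m\rfloor$, so that $m(k-1)=d+O(m)$. Lemma \ref{l-pencil} and Proposition \ref{prop-pullback} give the lower bound
$$\binom{m^3}{\delta}\bigl(4(k-1)^3\bigr)^\delta=\frac{(4d^3)^\delta}{\delta!}\left(1+O\Bigl(\frac1{m^3}+\frac md\Bigr)\right).$$
Both error terms in the bracket are $O(d^{-3/4})$.
\end{proof}

\begin{remark}
One pencil of quartics suffices for \eqref{eq-old}. With $k=4$ and $m=\lfloor(d-\delta+1)/4\rfloor$, the bound is $(\frac{27}{16}d^3)^\delta/\delta!+O(d^{3\delta-1})$. At the other extreme, take $\delta=m=1$ and $k=d\ge3$. Then all $4(d-1)^3$ singular surfaces through $\bw$ are real.
\end{remark}

\subsection{Surfaces in $\PP^1\times\PP^2$ and $\PP^1\times\PP^1\times\PP^1$}

For these threefolds, \cite[Section 6]{MMSS} gives real lower bounds with constants $\frac{11}2$ and $10$, whereas the complex counts have constants $12$ and $24$. We define $N_{\delta,\R}$ as before, with $\bw$ consisting of $\delta$ points fewer than the dimension of the complete linear system.

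\begin{theorem}\label{thm-products}
Let $\delta\ge1$ be fixed and $\min_a d_a\to\infty$. On nonempty open sets of real configurations $\bw$ we have
\begin{align*}
N_{\delta,\R}^{\PP^1\times\PP^2}((d_1,d_2),\bw)&\ge(1-o(1))\,(12d_1d_2^2)^\delta/\delta!,\\
N_{\delta,\R}^{\PP^1\times\PP^1\times\PP^1}((d_1,d_2,d_3),\bw)&\ge(1-o(1))\,(24d_1d_2d_3)^\delta/\delta!.
\end{align*}
\end{theorem}

\begin{proof}
Group the variables $x_1,x_2,x_3$ according to the factors, and replace degrees by multidegrees. Put $\kappa=3$ in the first case and $\kappa=6$ in the second. We first construct a $4\kappa(k-1)^3$-pencil of multidegree $(k,\dots,k)$.

The exponents occurring in multidegree $(1,\dots,1)$ form the vertex set $\mathcal A$ of a prism, respectively a cube. The heights
$$\nu(\alpha)=-\alpha_1(\alpha_2+2\alpha_3),\qquad\text{respectively}\qquad\nu(\alpha)=-(\alpha_1+\alpha_2+\alpha_3)^2,$$
induce the staircase triangulation into $\kappa$ unimodular tetrahedra. That is, for each tetrahedron $\sigma$ there is $\mu_\sigma\in\R^3$ such that $\nu(\alpha)-\langle\mu_\sigma,\alpha\rangle$ attains its minimum on $\mathcal A$ exactly at the vertices of $\sigma$. Choose distinct numbers $a_\alpha$ and nonzero numbers $b_\alpha$, $\alpha\in\mathcal A$, which on one tetrahedron are those at the end of the proof of Lemma \ref{l-pencil}. Fix a large $R$. For $\tau>0$ put
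$$S=\sum_{\alpha\in\mathcal A}\tau^{\nu(\alpha)}x^\alpha,\qquad u_\alpha=\frac{R\,\tau^{\nu(\alpha)}x^\alpha}{S},$$
$$f=S^k\sum_{\alpha\in\mathcal A}a_\alpha b_\alpha\,p(u_\alpha),\qquad g=S^k\sum_{\alpha\in\mathcal A}b_\alpha\,p(u_\alpha).$$

Fix $\sigma$, substitute $x_i=\tau^{-\mu_{\sigma,i}}x_i'$ and let $\tau\to0$. The $u_\alpha$ with $\alpha\notin\sigma$ tend to $0$. By unimodularity, the other four tend to a diffeomorphism from an open subset of $(\R^*)^3$ onto $A\cap(\R^*)^4$. Since $p(0)=0$, the pair $(f/S^k,g/S^k)$ tends to a pair as in Lemma \ref{l-pencil}. The critical points found there lie in $(\R^*)^4$, because $p'(0)\ne0$, and so does the transversal zero. Thus, for small $\tau$, each tetrahedron contributes $4(k-1)^3$ nondegenerate critical points, and one tetrahedron contributes a transversal zero. Different tetrahedra give different points, since the vectors $\mu_\sigma$ differ.

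Now repeat Sections \ref{sec-prelim} and \ref{sec-multi}, with two changes. In Lemma \ref{l-points}, linear forms become forms of multidegree $(1,\dots,1)$. In Proposition \ref{prop-pullback}, the polynomial $t$ applied to a variable of the $a$th group has degree $m_a=\lfloor(d_a-\delta+1)/k\rfloor$. Bertini's theorem still applies, since positive multidegrees are very ample. The space $V_l$ still contains all polynomials of total degree at most $\delta-1$. We obtain the lower bound
$$\binom{|\Gamma|}{\delta}\bigl(4\kappa(k-1)^3\bigr)^\delta,\qquad|\Gamma|=m_1m_2^2,\ \text{respectively}\ |\Gamma|=m_1m_2m_3.$$
For fixed $k$, its ratio to the claimed leading term tends to $(1-1/k)^{3\delta}$. As $k$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
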